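\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\F}{\overrightarrow{C}}
\newcommand{\R}{\overleftarrow{C}}

\begin{document}

\title{The sharp connectivity bound for Hamiltonicity of $1$-tough $(P_2\cup kP_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(P_2\cup kP_1)$-free if no induced subgraph consists of one edge and $k$ isolated vertices. It is $1$-tough if deleting a vertex cut $S$ never leaves more than $|S|$ components. Xu, Li and Zhou proved that, for $k\ge 3$, a graph with both properties is Hamiltonian if it is $(2k-2)$-connected. Ota and Sanka asked whether connectivity $k$ suffices for $k\ge4$, and Sanka asked whether connectivity $k-1$ suffices for graphs of large order. We prove that, for every $k\ge 5$, every $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph is Hamiltonian. No condition on the order or the minimum degree is needed. The connectivity cannot be lowered for any $k$, and the statement is false for $k=4$. As a consequence, for $k\ge5$, every $(P_2\cup kP_1)$-free graph with at least three vertices and toughness greater than $(k-2)/2$ is Hamiltonian.
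\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph is Hamiltonian if some cycle passes through all its vertices, and it is $H$-free if none of its induced subgraphs is isomorphic to $H$. We write $P_n$ for the path of order $n$, so that $P_2\cup kP_1$ consists of an edge and $k$ isolated vertices. The connectivity, minimum degree, independence number and number of components of $G$ are denoted by $\kappa(G)$, $\delta(G)$, $\alpha(G)$ and $c(G)$.

A graph $G$ is $t$-tough if $|S|\ge t\cdot c(G-S)$ whenever $c(G-S)\ge2$. Its toughness $\tau(G)$ is the largest such $t$, and is infinite if $G$ is complete. Hamiltonian graphs are $1$-tough, and Chv\'atal \cite{Ch} conjectured that some constant toughness forces a Hamiltonian cycle. A proof is announced in the recent preprint \cite{An}. We are concerned with conditions under which toughness $1$ is already enough. Two classical results compare $\alpha$ with $\kappa$.

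\begin{theorem}[Chv\'atal and Erd\H{o}s \cite{CE}]
A graph $G$ of order at least three with $\alpha(G)\le\kappa(G)$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Bigalke and Jung \cite{BJ}]\label{bj}
A $1$-tough graph $G$ with $\kappa(G)\ge3$ and $\alpha(G)\le\kappa(G)+1$ is Hamiltonian or is the Petersen graph.
\end{theorem}

Every graph with $\alpha(G)\le k$ is $(P_2\cup kP_1)$-free, but the latter condition does not bound $\alpha(G)$. Shi and Shan \cite{SS} conjectured that $1$-tough $2k$-connected $(P_2\cup kP_1)$-free graphs are Hamiltonian. The following theorem confirms this.

\begin{theorem}[Xu, Li and Zhou \cite{XLZ}]\label{xlz}
For $k\ge3$, every $1$-tough $(2k-2)$-connected $(P_2\cup kP_1)$-free graph is Hamiltonian.
\end{theorem}

Independently, Ota and Sanka \cite{OS} showed that, apart from the Petersen graph, it suffices to have $\kappa(G)\ge k\ge2$ and $\delta(G)\ge 3(k-1)/2$. Hu, Wang and Shen \cite{HWS} obtained the same conclusion with $\delta(G)\ge(7k-6)/5$. For graphs of large order, less is needed.

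\begin{theorem}[Sanka \cite{Sa}]\label{sa}
For $k\ge4$, every $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph $G$ with $\delta(G)\ge k$ and $|V(G)|\ge k^2+k+1$ is Hamiltonian.
\end{theorem}

These papers raise two problems, both for $k\ge4$.

\begin{problem}[Ota and Sanka \cite{OS}]\label{p1}
Is every $1$-tough $k$-connected $(P_2\cup kP_1)$-free graph Hamiltonian?
\end{problem}

\begin{problem}[Sanka \cite{Sa}]\label{p2}
Is every $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph Hamiltonian, provided that its order is large in terms of $k$?
\end{problem}

Liu and Du \cite{LD} settled the case $k=4$ with the help of a computer. They showed that there are exactly two non-Hamiltonian $1$-tough $3$-connected $(P_2\cup4P_1)$-free graphs: the Petersen graph, and the graph obtained from it by replacing a vertex with a triangle. We answer both problems for all remaining $k$, with no condition on the order.

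\begin{theorem}\label{main}
For every integer $k\ge5$, every $1$-tough $(k-1)$-connected $(P_2\cup kP_1)$-free graph is Hamiltonian.
\end{theorem}

Theorem \ref{main} contains Theorems \ref{xlz} and \ref{sa} for $k\ge5$, and Theorem \ref{bj} for $\kappa(G)\ge4$. Its proof uses none of them. The Petersen graph shows that $k\ge5$ is necessary. The connectivity is best possible by the following known fact (see \cite{Sa}), whose short proof we include.

\begin{theorem}\label{sharp}
For every $k\ge4$ there are infinitely many non-Hamiltonian $1$-tough $(k-2)$-connected $(P_2\cup kP_1)$-free graphs.
\end{theorem}

A non-complete graph satisfies $\kappa(G)\ge2\tau(G)$. Hence Theorem \ref{main} also lowers the toughness bound $k-1$ obtained in \cite{XLZ}.

\begin{corollary}
For $k\ge5$, every $(P_2\cup kP_1)$-free graph $G$ of order at least three with $\tau(G)>(k-2)/2$ is Hamiltonian.
\end{corollary}

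As in \cite{XLZ,OS,Sa}, we study the successors of the neighbors of a vertex outside a longest cycle. Lemma \ref{closure} is essentially in those papers. Lemma \ref{basic}(iii) and the exchange (H1) below appear in \cite{Sa}. Repeated exchanges of the outside vertex go back to Woodall's hopping lemma \cite{Wo}, and Lemma \ref{labels} is a variant of the method of insertible vertices (see Ainouche \cite{Ai}).

\section{Preliminaries}

We write $u\sim v$ if $uv\in E(G)$, and $N(\cdot)$ for neighborhoods in $G$. On an oriented cycle $C$, the successor and predecessor of $u$ are $u^+$ and $u^-$, and the same notation is applied to sets. The paths from $u$ to $v$ along and against the orientation are $u\F v$ and $u\R v$.

\begin{lemma}\label{closure}
Let $G$ be $(P_2\cup(m+1)P_1)$-free, let $I$ be an independent set with $|I|\ge m+1$, and put $M=V(G)\setminus N(I)$. Then $M$ is the only maximal independent set containing $I$, and each vertex outside $M$ has at most $m$ non-neighbors in $M$. If a vertex has exactly one neighbor in $I$, then $|I|=m+1$ and this vertex is adjacent to all of $M\setminus I$.
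\end{lemma}

\begin{proof}
An edge in $M$ would form an induced $P_2\cup(m+1)P_1$ with $m+1$ vertices of $I$. So would a vertex outside $M$ together with one neighbor and $m+1$ non-neighbors in $M$. The other statements follow.
\end{proof}

For the rest of this section, $G$ is $2$-connected and non-Hamiltonian. A \emph{frame} is a pair $(C,H)$, where $C$ is an oriented longest cycle and $H$ is a component of $G-V(C)$. Let $X=\{x_0,\dots,x_{d-1}\}$ be the neighbors of $H$ on $C$ in cyclic order, with indices modulo $d$. No two of them are consecutive. Put
\[
a_i=x_i^+,\qquad c_i=a_i^+,\qquad b_i=x_{i+1}^-,\qquad S_i=V(a_i\F b_i),\qquad T_i=S_i\cup\{x_{i+1}\},
\]
and let $A=X^+$ and $B=X^-$. We call $a_i$ a \emph{head}, $S_i$ a \emph{segment} and $T_i$ a \emph{block}. Reversing $C$ gives the \emph{reverse frame}, in which $A$ and $B$ are interchanged.

We use two conventions. First, in the description of a cycle or path, $x_ixx_j$ stands for an $(x_i,x_j)$-path through $H$. Second, \emph{when we discuss vertices of a block $T_i$, indices are compared in the order}
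\[
i+1<i+2<\dots<i-1<i.
\]
This is the order in which the heads are met after leaving $T_i$.

\begin{lemma}\label{basic}
The following hold in every frame.
\begin{enumerate}
\item[(i)] $A$ and $B$ are independent.
\item[(ii)] If $u\sim a_s$ and $u^+\sim a_t$, then $s\ge t$.
\item[(iii)] Let $u\sim a_t$ and $u^+\sim a_q$ with $q<t$. Then $c_t\notin X$, every head adjacent to $c_t$ lies on $a_q\F a_t$, and no vertex of $B$ on this path is adjacent to $c_t$.
\end{enumerate}
Now let $u,w\in V(C)\setminus A$ be adjacent, with $w\ne u^+$. Let $u^+\sim a_p$ and $q\ne p$.
\begin{enumerate}
\item[(iv)] If $w^-\sim a_q$, then $a_q$ lies on $u\F w$.
\item[(v)] If $w^+\sim a_q$ and $a_q$ lies on $u\F w$, then $a_p$ lies on $u\F a_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_s\sim a_t$, then $xx_s\R a_ta_s\F x_tx$ is longer than $C$, and $B$ is symmetric. If (ii) fails, then $xx_s\R u^+a_t\F ua_s\F x_tx$ is longer.

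No path with vertex set $V(C)$ has both ends in $X$. So, if such a path starts in $X$, its last vertex is neither in $X$ nor adjacent to the predecessor, on the path, of a vertex of $X$. Applying this to $x_q\R u^+a_q\F a_tu\R c_t$ gives (iii).

If (iv) or (v) fails, we have a longer cycle as follows, according to the cyclic order.
\[
\begin{array}{lll}
\text{(iv)}&u,a_p,w,a_q:& u^+\F x_pxx_q\R wu\R a_qw^-\R a_pu^+,\\
&u,w,a_p,a_q:& u^+\F w^-a_q\F uw\F x_pxx_q\R a_pu^+,\\
&u,w,a_q,a_p:& u^+\F w^-a_q\F x_pxx_q\R wu\R a_pu^+,\\
\text{(v)}&u,a_q,a_p,w:& u^+\F x_qxx_p\R a_qw^+\F uw\R a_pu^+,\\
&u,a_q,w,a_p:& u^+\F x_qxx_p\R w^+a_q\F wu\R a_pu^+.
\end{array}
\]
This proves the lemma.
\end{proof}

An \emph{arc} $(l,j)$ is an edge $a_lb_j$ with $l\ne j$. It \emph{covers} the indices $l+1,\dots,j$.

\begin{lemma}\label{arc}
If an arc $(l,j)$ covers $t$, then $x_l$ has no neighbor in $(N(a_t)\cap V(C))^-$, and there is no edge between $\{x_l,x_{j+1}\}$ and $\{a_t,b_{t-1}\}$.
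\end{lemma}

\begin{proof}
On the path $a_t\F b_ja_l\F x_txx_{j+1}\F x_l$, no predecessor of a neighbor of $a_t$ is adjacent to $x_l$. This gives $a_t\not\sim x_{j+1}$, the first assertion, and $a_t\not\sim x_l$. For $b_{t-1}$, use the reverse frame.
\end{proof}

We next enlarge each head $a_t$ to a set $L_t$, starting from $L_t=\{a_t\}$. At each stage $L_t\cap V(C)$ is an initial part of $S_t$, and $f_t$ denotes the vertex following it. A vertex outside $L_t$ has \emph{label} $t$ if it has a neighbor in $L_t$. A \emph{$t$-edge} is an edge of $C$ both of whose ends have label $t$. A vertex of $L_t$ is \emph{insertible} if it is adjacent to both ends of a $t$-edge. We perform the following operations, one at a time, for as long as possible.
\begin{enumerate}
\item[(O1)] Add to $L_t$ a vertex outside $C$ with label $t$.
\item[(O2)] Add $f_t$ to $L_t$ if $f_t\in S_t$ and $f_t^+$ has label $t$.
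\item[(O3)] Add $f_t$ to $L_t$ if $f_t\in S_t$ and all of $L_t\cap V(C)$ is insertible.
\end{enumerate}

\begin{lemma}\label{labels}
When the process stops, the following hold.
\begin{enumerate}
\item[(i)] The sets $L_t$ are disjoint, and there are no edges between them.
\item[(ii)] If $u$ has label $s$ and $u^+$ has label $t$, then $s\ge t$.
\item[(iii)] $f_t^+$ does not have label $t$, and some vertex of $L_t\cap V(C)$ is not insertible.
\item[(iv)] For some indices $t$, choose a vertex $w_t\in V(C)$ with label $t$ and add the edge $w_ta_t$ to $G$. Then no cycle through $V(C)$ and $H$ contains, for each chosen $t$, the path $w_ta_t\F f_t$ and all $t$-edges not incident with $w_t$, while avoiding $L_t\setminus V(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each $h\in L_t$ we assign an $(h,x_{t+1})$-path $R_h$ that runs in $L_t$ and then along $f_t\F x_{t+1}$. The vertices of $S_t$ omitted by $R_h$ will form an initial part of $S_t$ and will be older than $h$. Each of them will be adjacent to both ends of an edge of $C$ that lies on $R_h$ or outside $S_t$; call this its \emph{reserved} edge.

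For $h=a_t$, and for $h$ added by (O3), take $R_h=h\F x_{t+1}$. For $h$ added by (O1), take $hR_g$, where $g\in L_t$ is a neighbor of $h$. For $h$ added by (O2), let $g$ be the oldest neighbor of $h^+$ in $L_t$, and replace $hh^+$ by $gh^+$ in $R_g$. By the choice of $g$, the edge $hh^+$ was not reserved.

The omitted vertices can be put back into any cycle containing their reserved edges. Take the first omitted vertex $g$, and the last omitted vertex $g'$ adjacent to both ends of the reserved edge of $g$. Insert $g\F g'$ into this edge, and repeat.

We prove (i), (ii) and (iv) by induction on the number of operations. Initially they follow from Lemma \ref{basic} and the maximality of $C$. Suppose that $h'$ has just been added to $L_t$. By the induction hypothesis, $h'$ lies in no other $L_s$, and no edge is reserved for two indices. If $h'$ has a neighbor in $L_s$ with $s\ne t$, let $h$ be the oldest one. In $xx_s\R a_ta_s\F x_tx$, use $R_{h'}$, the edge $h'h$ and $R_h$ in place of the two blocks. All reserved edges survive, so we obtain a longer cycle. This proves (i).

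Given a cycle as in (iv), replace each $w_ta_t\F f_t$ by $w_tR_hf_t$, where $h$ is the oldest neighbor of $w_t$ in $L_t$. No edge reserved for $R_h$ is incident with $w_t$, so again we obtain a longer cycle in $G$. This proves (iv), and (ii) follows by applying (iv) to the cycle used for Lemma \ref{basic}(ii).

Finally, (iii) is the stopping condition if $f_t\in S_t$. If $f_t=x_{t+1}$, it follows from (i) and the fact that $S_t$ cannot be inserted into $xx_{t+1}\F x_tx$.
\end{proof}

Thus a vertex with label $t$ may be treated as a neighbor of $a_t$ when we construct a longer cycle, subject to the conditions in (iv). By (ii), no edge is both an $s$-edge and a $t$-edge with $s\ne t$.

A vertex outside $V(H)\cup\bigcup_tL_t$ with no label is \emph{blank}, and $Y$ denotes the set of blank vertices. A frame is \emph{plain} if $|V(H)|=1$ and $L_t=\{a_t\}$ for every $t$.

\section{Proof of Theorem \ref{main}}

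Put $m=k-1\ge4$, and suppose that $G$ is a non-Hamiltonian $1$-tough $m$-connected $(P_2\cup(m+1)P_1)$-free graph. In every frame $X$ is a vertex cut, so $d\ge m$.

We first show that all frames are plain and that every head can be exchanged with the outside vertex. We then compare the frames before and after an exchange. This will show that all segments have exactly two vertices, which is impossible for $d\ge4$.

\subsection{Plain frames}

In this subsection we assume that all frames are plain. We write a frame as $(C,x)$, where $V(H)=\{x\}$, and put
\[
M=V(G)\setminus N(A\cup\{x\}),\qquad M'=V(G)\setminus N(B\cup\{x\}).
\]
Lemma \ref{closure} applies to both sets, and $M=A\cup\{x\}\cup Y$. The labels of a vertex are the indices of the heads adjacent to it. Since the frame and its reverse are plain,
\begin{equation}\label{P}
\begin{gathered}
\text{no vertex of $A\cup B$ is adjacent to a vertex outside $C$,}\\
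\text{or to two consecutive vertices of $C$.}
\end{gathered}
\end{equation}
Together with Lemma \ref{basic}(ii), this gives
\begin{equation}\label{D}
\text{every label of $u$ is greater than every label of $u^+$.}
\end{equation}
In particular, $w^-\in M$ whenever $w\in T_t\cap N(a_t)$. A vertex is \emph{private} if it has exactly one neighbor in $A\cup\{x\}$. A private vertex is adjacent to all of $Y$, and it can exist only if $d=m$.

\begin{claim}\label{G}
Suppose that $u^+$ has a label $q<t$, and let $w$ be a neighbor of $a_t$ not on $a_t\F u$. Then $u$ has no neighbor in $\{w^-,w^+\}\setminus\{a_t\}$.
\end{claim}

\begin{proof}
The path $a_t\F u$ cannot be inserted into the cycle $xx_q\R u^+a_q\F x_tx$. So $u$ is adjacent to neither neighbor of $w$ on this cycle. Apart from $a_t$, only $u$ and $a_q$ can be in $\{w^-,w^+\}$ without being such a neighbor, and $u\not\sim a_q$ by \eqref{P}.
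\end{proof}

\begin{claim}\label{link}
$B\not\subseteq M$.
\end{claim}

\begin{proof}
Otherwise $M=M'$. All vertices outside $C$ belong to $M$, and $|M|\le|V(G)|/2$ by toughness. So $C$ has an edge $uu^+$ with no end in $M$. This edge lies within a segment $S_i$. Let $u^+\sim a_p$. The path $x_p\R u^+a_p\F u$ shows that $u$ is not adjacent to $x$, nor to $a_s$ for $s<p$, nor to $b_s$ for $p\le s<i$. These are $d$ vertices of $M\setminus S_i$, so $u\sim a_i$. In the reverse frame the same argument gives $u^+\sim a_i$, contrary to \eqref{P}.
\end{proof}

Let $j(t)$ be the first index $j$ in the sequence $t,t+1,\dots$ with $b_j\notin M$.

\begin{claim}\label{cover}
Let $j=j(t)$.
\begin{enumerate}
\item[(i)] If no arc covers $t$, then $d=m$, and the non-neighbors of $b_j$ in $M$ are exactly $x$, $b_t,\dots,b_{j-1}$ and $a_{j+1},\dots,a_{t-1}$.
\item[(ii)] If $N(a_t)^-\subseteq M'$, then no arc covers $t$, and $|S_t|=1$.
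\end{enumerate}
\end{claim}

\begin{proof}
The vertices listed in (i) are $d$ non-neighbors of $b_j$ in $M$, so (i) follows from Lemma \ref{closure}. For (ii), suppose that an arc $(l,i)$ covers $t$. By Lemma \ref{arc} and \eqref{P}, $N(a_t)^-\cup\{b_i\}$ consists of at least $m+1$ non-neighbors of $x_l$ in $M'$, which is impossible. So (i) applies. As $a_t\in M'$, we have $a_t\not\sim b_j$, and hence $a_t=b_t$.
\end{proof}

\begin{claim}\label{blankend}
If $b_{l-1}\in Y$, then $b_{l-1}^-$ has neither of the labels $l+1$ and $l+2$.
\end{claim}

\begin{proof}
Suppose otherwise, and put $b=b_{l-1}$. Since $|S_{l-1}|>1$, Claim \ref{cover}(ii) for the reverse frame gives $u\in N(b)$ with $u^+\notin M$. As $u\notin B$, we have $u^+\notin X$. As $u^+\not\sim b$, the vertex $u^+$ is not private. So it has two labels. By Lemma \ref{basic}(iv) with $w=b$, the edge $uu^+$ lies in $T_l$ or $T_{l+1}$. By Claim \ref{G} applied to $b$, every head adjacent to $u^+$ lies on $b\F u^+$. Hence $u^+\in T_{l+1}$ and $u^+\sim a_{l+1}$. Then $u\in M$ by \eqref{D}, although $u\sim b$.
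\end{proof}

\begin{claim}\label{evenaux}
If $c_t$ is private and $c_t^+\notin M$, then for each $y\in Y\cap V(C)$, all heads adjacent to $y^-$ lie on $c_t\F y$.
\end{claim}

\begin{proof}
Put $c=c_t$ and $f=c^+$. Let $p$ be a label of $f$, so $p\ne t$. The cycle $D=xx_t\R a_pf\F x_px$ misses only $a_t$ and $c$ from $C$. If $c\sim f^+$, then inserting $c$ into $ff^+$ gives a longest cycle missing $a_t$. In that frame $f^+$ is a head adjacent to the consecutive vertices $f,c$, contrary to \eqref{P}. So $c\not\sim f^+$, and thus $f^+\notin Y$.

Suppose that $y^-\sim a_q$, with $a_q$ not on $c\F y$. Recall that $c\sim y$. If $q=t$, we can insert $a_tc$ into the edge $y^-y$ of $D$. So $q\ne t$. By Lemma \ref{basic}(iv), $q$ is the only label of $f$. Also $f\notin X$, for otherwise $a_q=f^+$ would lie on $c\F y$. Thus $f$ is private, and $f\sim y$. Now $f^+\notin M$, and its labels differ from $q$. This contradicts Lemma \ref{basic}(iv) for the edge $fy$.
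\end{proof}

A \emph{hop} of $a_t$ is a cycle of one of the following forms, oriented as written. Here $p\ne t$. In (H2) and (H3) we require that $c_t$ is private and $y\in Y\cap V(C)$.
\[
\begin{array}{lll}
\text{(H1)}& xx_t\R a_pc_t\F x_px,&\text{where }c_t\sim a_p;\\
\text{(H2)}& xx_t\R y^+a_p\F yc_t\F x_px,&\text{where $y^+\sim a_p$ and $a_p$ is on }c_t\F y;\\
\text{(H3)}& xx_t\R a_py^-\R c_ty\F x_px,&\text{where $y^-\sim a_p$ and $a_p$ is on }y\F x_t.
\end{array}
\]
A hop of $a_t$ is a longest cycle missing $a_t$. One of type (H1) exists exactly when $c_t$ is not private.

\subsection{Existence of hops}

This subsection is devoted to the following claim.

\begin{claim}\label{hop}
Every frame is plain, and every head has a hop.
\end{claim}

Suppose not. After renumbering, we have a frame in one of two situations.
\begin{enumerate}
\item[(A)] $H$ or $G[L_0]$ contains an edge.
\item[(B)] All frames are plain, and $a_0$ has no hop.
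\end{enumerate}
Fix $x\in V(H)$. Let $U_t$ consist of $L_t$ and the vertices outside $X$ whose only label is $t$.

In (A), apply $(P_2\cup(m+1)P_1)$-freeness to the given edge and the set $A$ or $(A\setminus\{a_0\})\cup\{x\}$, respectively. We find that $d=m$, that $Y=\emptyset$, and that $U_t$ is a clique for $t\ne0$.

In (B), $c_0$ is private, so again $d=m$. Since (H2) and (H3) are unavailable, for $y\in Y\cap V(C)$ all labels of $y^-$ are at least $0$ and all labels of $y^+$ are at most $0$.

In both situations, therefore, \emph{labels are non-increasing along each block}. We use this fact without further mention. In (A), Lemma \ref{labels}(iii) shows that $f_i$ is the only vertex of $T_i$ with label $i$.

Let $v_t$ be the first vertex of $T_t$ with a label other than $t$, and put $Q_t=L_t\cup V(a_t\F v_t^-)$. For a label $p\ne t$ of $v_t$, let
\[
D_t(p)=xx_t\R a_pv_t\F x_px.
\]
This cycle contains $V(C)\setminus Q_t$. Here and throughout this subsection, labels are used as edges in the sense of Lemma \ref{labels}(iv).

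A \emph{port} of a set $Q$ is either one vertex of $N(Q)\setminus Q$, or a \emph{pair} of consecutive vertices of $C$ outside $Q$ that have the same unique neighbor in $Q$. That neighbor \emph{owns} the pair.

\begin{claim}\label{regular}
Let $t\ne0$ and $i\ne t$. The vertices of $T_i$ with label $t$ form a port of $L_t$; in particular, there is at least one. Pairs occur only in (A), and they do not meet $U_t$. In $T_t$, only $f_t$ has label $t$.
\end{claim}

\begin{proof}
In (B), two neighbors of $a_t$ in one block would by \eqref{P} give a blank vertex $y$ with $y^-,y^+\sim a_t$. This forces $t=0$. So $a_t$ has at most one neighbor in each of the $m$ blocks, and hence exactly one.

In (A), $Q_t$ is a clique. If the ends of a $t$-edge had distinct neighbors in $L_t$, we could insert $Q_t$ into $D_t(p)$. So they form a pair. By Lemma \ref{labels}(iii) we then have $|L_t|\ge2$, so neither end lies in the clique $U_t$. The vertices of $T_i$ with label $t$ are consecutive, and all but the first and last lie in $U_t$. So there are at most two.

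Now take $f_t$, the one-vertex ports in the other blocks, and the owners of the pairs. This set separates a non-insertible vertex of $L_t$ from $H$. It must have $m$ vertices, so every block contributes one.
\end{proof}

In particular, $v_i$ has label $i-1$ whenever $i\ne1$. We say that $l$ \emph{descends in} $T_i$ if $l\ne i$ and some $u\in S_i$ has label $l$ while $u^+$ has a smaller label.

\begin{claim}\label{step}
Let $l$ descend in $T_i$. Then $x_l$ has none of the labels $l+1,\dots,i$. Suppose further that $(l,i)\ne(-1,0)$, and put $\Lambda=\{l+1\}$ if $l\ne-1$, and $\Lambda=\{0,1\}$ if $l=-1$. Then some member of $\Lambda$ descends in $T_{l-1}$. If $l\ne0$, then $b_{l-1}$ has a label in $\Lambda$.
\end{claim}

\begin{proof}
Let $u\in S_i$ have label $l$ and let $u^+$ have label $q<l$. If $x_l$ has a label $t\in\{l+1,\dots,i\}$, then $uu^+$ is not a $t$-edge, and
\[
xx_q\R u^+a_q\F x_la_t\F ua_l\F x_tx
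\]
gives a longer cycle. This proves the first statement.

By Claim \ref{regular}, the nonzero member of $\Lambda$ occurs as a label in $T_{l-1}$, but $x_l$ has no label in $\Lambda$. In (A), the last vertex of $T_{l-1}$ with a label in $\Lambda$ is followed by vertices whose only label is $l$. This gives the required descent. If $l\ne0$, that last vertex is $b_{l-1}$, since pairs do not meet $U_l$.

In (B), $b_{l-1}\not\sim a_l$, so it suffices to show that $b_{l-1}$ is not blank. Suppose it is. If $l=0$, then $c_0\sim b_{-1}$, contrary to Lemma \ref{basic}(iii). If $l\ne0$, then $b_{l-1}^-$ has a label in $\Lambda$, contrary to Claim \ref{blankend}.
\end{proof}

\begin{claim}\label{ports}
Let $2\le t\le m-1$, and suppose that $v_t\in X$ or that $b_{t-2}$ has label $t$. Then $Q_t$ is a clique whose outside neighbors form $m$ ports, one in each block. No pair among them is an $s$-edge with $s\ne t$. Any two vertices $w,w'$ in different ports are joined by a path with interior in $Q_t$ that misses only owners of other pairs.
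\end{claim}

\begin{proof}
Put $p=t-1$ and $v=v_t$. In $T_t$ the label $p$ is greater than $0$, so no blank vertex precedes $v$. Thus $Q_t=L_t$ or $Q_t=L_t\cup\{z\}$, where $z=f_t=v^-$. In either case $Q_t$ is a clique. In the first case the ports are given by Claim \ref{regular}, so consider the second. Let $w\in T_i$ be a neighbor of $z$ outside $Q_t\cup\{v\}$. It lies in no $L_s$.

\smallskip
(a) \emph{If $i\ne t$, then neither $w^-$ nor $w^+$ has label $t$.} Otherwise insert $Q_t$ between that vertex and $w$ in a cycle $D_t(p')$. If $v$ has two labels, choose $p'$ so that the deleted edge is not a $p'$-edge. If not, then $v\in U_p$ is adjacent to $a_p$, and we take $p'=p$.

\smallskip
(b) \emph{If $i\ne t$, then $w^+$ has no label $q>t$.} Otherwise $q\ne p$ and $ww^+$ is not a $p$-edge. Indeed, $p<t$ in $T_i$ if $i\ne p$, and only $f_p$ has label $p$ in $T_p$. Now the cycles of Lemma \ref{basic}(v), with $u=z$, give a contradiction.

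\smallskip
(c) \emph{There is no blank vertex.} Suppose that $y$ is one. Then we are in (B), and $y$ is adjacent to the private vertices $z$ and $c_0$. If $y\notin V(C)$, then $xx_0\R va_p\F zyc_0\F x_px$ is longer than $C$. If $y\in V(C)$, then Claim \ref{evenaux} shows that $y\notin T_t$ and that all labels of $y^-$ exceed $t$. By (a) and (b), all labels of $y^+$ are less than $t$. So $t$ does not occur in this block, contrary to Claim \ref{regular}.

It follows that all neighbors of $z$ outside $Q_t$ lie on $C$.

\smallskip
(d) \emph{If the smallest label $q$ of $w^-$ is less than $t$, then $q=p$ and $v\in U_p$.} The edge $w^-w$ is not a $p'$-edge for any $p'\ne q$. So the cycles of Lemma \ref{basic}(iv) show that $q$ is the only label of $v$.

\smallskip
Suppose that $i=t$. By (d) and Claim \ref{regular}, $v\in U_p$ is the only vertex of $T_t$ with label $p$, and $w=v^+$. Then $\{v,v^+\}$ is a pair owned by $z$, and it is not an $s$-edge for any $s$.

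Suppose next that $i\ne t$ and that $w$ does not have label $t$. By (a) and (b), the label $t$ occurs in $T_i$ before $u=w^-$. By (d), $u,v\in U_p$, and then $u^-$ has label $t$ by Claim \ref{regular}. If $u\sim v$, then
\[
xx_t\R a_puv\F u^-Q_tw\F x_px
\]
is a longer cycle. So $u\not\sim v$, and we are in (B). As $v\notin X$, we have $x_p^-=b_{t-2}\sim a_t$. Hence $p$ is the only label of $x_p$, and $x_p\not\sim u,v$ by Lemma \ref{basic}(iv). The edge $xx_p$ and the set $(A\setminus\{a_p\})\cup\{u,v\}$ now induce $P_2\cup(m+1)P_1$, a contradiction.

Thus $w$ has label $t$ if $i\ne t$, and by (a) it is not in a pair. This establishes the description of the ports.

If $w,w'$ in different ports have distinct neighbors in $Q_t$, use a spanning path of $Q_t$. Otherwise they have the same unique neighbor $h$. Take $h$ and, for each other port, its vertex or its owner. These at most $m-1$ vertices cannot separate a vertex of $Q_t$ from $H$, so they include all of $Q_t$. Then $whw'$ is the required path.
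\end{proof}

From now on $wQ_tw'$ denotes the path in Claim \ref{ports}, and it is understood that the missed vertices are inserted into their pairs.

\begin{claim}\label{longarcs}
For $2\le t\le m-1$, the vertex $b_{t-2}$ has label $t$, and $v_t$ has no labels other than $t-1$ and $t$.
\end{claim}

\begin{proof}
We first show that some index descends in some block. Suppose not.

In (A), each block $T_i$ contains a label outside $\{0,i,i+1\}$. So a descent occurs in $T_i$ whenever $v_i\ne x_{i+1}$. Hence $v_i=x_{i+1}$ and $S_i\subseteq L_i\cup\{b_i\}$ for all $i$. There are then no edges between the sets $S_i\cup L_i$, and these sets cover $V(G)\setminus(X\cup V(H))$. Thus $c(G-X)\ge m+1$, contrary to toughness.

In (B), there is no arc, so Claim \ref{link} gives a private vertex in $B$. Hence $Y\subseteq V(C)\setminus B$. Every $b_i$ is therefore equal to $a_i$ or is a private neighbor of it, and no label other than $i$ occurs in $S_i$. By Claim \ref{regular}, $|S_i|\le2$ for $i\ne0$, and $a_1\sim x_0$. By toughness, two segments are joined by an edge. So $u\sim b_t$ for some $u\in S_0\setminus\{a_0,b_0\}$ and $t\ne0$. If $u$ is not blank, then $u^-\in M$ and $u^-\sim b_0$, contrary to Lemma \ref{basic}(ii) for the reverse frame. If $u$ is blank, then
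\[
xx_1\R u^+a_0\F ub_t\R a_1x_0\R x_{t+1}x
\]
is a longer cycle. So a descent exists.

Suppose next that the only descent is that of $-1$ in $T_0$, say from $u$ to a label $q$ of $u^+$. If $v_{-1}=x_0$, then Claim \ref{ports} gives the longer cycle
\[
xx_q\R u^+a_q\F x_{-1}Q_{-1}u\R x_0x.
\]
So $v_{-1}\ne x_0$. As nothing descends in $T_{-1}$, we are in (B) and $b_{-1}$ is blank. The vertex $b_0$ is not blank, and it has no labels other than $-1$ and $0$. It is not private, because $b_0\not\sim b_{-1}$. Hence $b_0\sim a_0$, and $c_0\sim b_{-1}$ contradicts Lemma \ref{basic}(iii).

We can therefore apply Claim \ref{step} repeatedly. Any descent of $-1$ that it produces is in $T_{-3}\ne T_0$, so the process continues through $l=1,\dots,m-2$. This proves the first assertion. If $v_t$ had a label $q\notin\{t-1,t\}$, then $b_{t-2}x_{t-1}$ would not be a $q$-edge, and
\[
xx_{t-1}\F x_tQ_tb_{t-2}\R a_qv_t\F x_qx
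\]
would give a longer cycle.
\end{proof}

\begin{proof}[Proof of Claim \ref{hop}]
Suppose first that $m\ge5$. Let $w$ be the first vertex of $T_4$ with label $2$. By Claim \ref{longarcs}, $w$ comes after $v_4$. The vertex $w^-$ is not blank, so it has label $3$. Then
\[
xx_2\R a_1v_2\F x_3Q_3w^-\R v_3Q_2w\F x_1x
\]
gives a longer cycle. Hence $m=4$. By Claim \ref{longarcs}, $b_0$ has label $2$ and $b_1$ has label $3$.

\medskip
\emph{We show that $1$ does not descend in $T_3$.} Suppose that it does, and let $u$ be the last vertex of $S_3$ with label $1$. Then $u$ comes after $v_3$, the vertex $u^+$ has label $0$, and by Claim \ref{step} the only label of $x_1$ is $1$. Put $z=v_0^-$. Recall that $x_1^-$ has label $2$ and $z^+$ has label $3$. So the cycles of Lemma \ref{basic}(iv), with $w=x_1$, show that $x_1\not\sim u,z$.

Assume that $y=u^+$ is not adjacent to $a_0$. Then we are in (A), and $y,z\in U_0$. The set $U_0$ has no neighbor in $\{x,a_1,a_2,a_3\}$. So $G[U_0]$ is $(P_2\cup P_1)$-free, that is, complete multipartite. As $y^+\in U_0\cup\{x_0\}$, it follows that $y^+\sim a_0$. If $z\sim y$, we can insert $a_0\F z$ into the edge $yy^+$ of $D_0(3)$. If $z=a_0$, we can do the same, joining $y$ to $a_0$ through $L_0\setminus V(C)$. Hence $a_0,y,z$ are three independent vertices. Also $x_1\not\sim y$ by the cycles of Lemma \ref{basic}(iv). Now $\{a_0,y,z,a_2,a_3\}$ and an edge from $x_1$ to $H$ induce $P_2\cup5P_1$. Therefore $u^+\sim a_0$.

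Let $w$ be the first vertex of $T_1$ with label $3$. Choose $h\in L_2$ with $h\not\sim u$. This is possible because, if $u$ has label $2$, then $\{v_3,u\}$ is a pair. Put $Z=\{a_3,h,u,z,w^-\}$. The labels show that $a_3$ and $h$ have no neighbor in $Z\cup\{x_1\}$. The four remaining possible edges in $Z\cup\{x_1\}$ give longer cycles:
\[
\begin{array}{ll}
uz:& xx_0\R u^+a_0\F zu\R a_3v_0\F x_3x,\\
uw^-:& xx_0\R u^+a_0\F w^-u\R a_3w\F x_3x,\\
zw^-:& xx_3\R a_2v_3\F zw^-\R v_0Q_3w\F x_2x,\\
x_1w^-:& xx_0\R u^+a_0\F x_1w^-\R a_1u\R a_3w\F x_3x.
\end{array}
\]
If $w=f_1$, then in the last cycle we replace $x_1w^-\R a_1u$ by an $(x_1,u)$-path through the clique $L_1$ that covers $L_1\cap V(C)$. Such a path exists because $x_1\sim a_1,w^-$. Thus $Z$ and an edge from $x_1$ to $H$ induce $P_2\cup5P_1$, a contradiction.

\medskip
So $1$ does not descend in $T_3$. By Claim \ref{step}, $0$ descends nowhere, and $b_2$ has label $1$. Also, none of $x_1,x_2,x_3$ has label $0$. In (A), the label $0$ is then absent from $T_1\cup T_2$. In $T_3$ the label $1$ occurs only at $x_0$, and hence so does the label $0$. Thus $\{x_0,f_0\}$ separates $L_0$ from $H$, which is impossible.

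In (B), $a_0$ has two neighbors other than $x_0$ and $c_0$. Each of them either lies in $T_0$ and follows a blank vertex, or lies in $S_1\cup S_3$ and precedes a blank vertex. This gives two distinct blank vertices $y_1,y_2$.

If each $y_i^+$ has a label other than $3$, then $x_2\not\sim y_1,y_2$ by Lemma \ref{basic}(iv). So $x_2$ has the five non-neighbors $a_0,a_1,a_3,y_1,y_2$ in $M$. Otherwise some $y_i^+$ is a private neighbor of $a_3$, and it must be $b_1$. Then $b_3$ is not blank, so the label $0$ does not occur in $S_3$, and $y_1,y_2\in T_0\cup T_1$. Now $x_3\not\sim y_i$, by Lemma \ref{arc} for the arc $(3,1)$ if $y_i\in T_0$, and by Lemma \ref{basic}(iv) if $y_i\in T_1$. So $x_3$ has the five non-neighbors $a_0,a_1,a_2,y_1,y_2$ in $M$. Both cases contradict Lemma \ref{closure}.
\end{proof}

\subsection{Short segments and private vertices}

Claims \ref{G}--\ref{evenaux} now hold in every frame, as will all the claims below. Given a hop $C'$ of $a_t$, let $J^+$ and $J^-$ consist of $a_t$ together with the successors and the predecessors, respectively, of $N(a_t)$ on $C'$. Put $M^\pm=V(G)\setminus N(J^\pm)$. Thus $M^+$ and $M^-$ are the sets $M$ and $M'$ of the frame $(C',a_t)$, and $x\in J^-$. Superscripts on vertices still refer to $C$.

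\begin{claim}\label{trivial}
Every segment has at least two vertices.
\end{claim}

\begin{proof}
Otherwise choose a frame and an index $t$ with $|S_t|=1$ so that $a_t\F b_j$ is as short as possible, where $j=j(t)$. Then $|S_{t+1}|>1$. Since $c_t\in X$, Lemma \ref{basic}(iii) and \eqref{D} give $N(a_t)^+\subseteq M$. Symmetrically, $N(a_t)^-\subseteq M'$. So Claim \ref{cover}(i) applies. In particular, $d=m$ and $a_{t+1}\sim b_j$.

We show that every $w\in N(a_t)$ lies in $X$. If $w$ is not on $a_t\F b_j$, then $w^+\not\sim b_j$ by Claim \ref{G}, unless $w=x_t$. So $w^+\in A$ by Claim \ref{cover}(i). Now let $w$ be on $a_t\F b_j$. Replacing $a_t$ by $x$ on $C$ gives a frame with the same set $M$ and with the segment $\{x\}$. By minimality, $w^-\in M$. As $w^-\in M'$, we have $w^-\not\sim b_j$, and so $w^-\in B$. Hence $N(a_t)=X$.

Every hop of $a_{t+1}$ contains the path $xx_{t+1}a_t$ and the edge $b_jx_{j+1}$. So $x\in J^-$, $a_t\in J^+$ and $x_{j+1}\in J^-\cup J^+$. But $x_{j+1}$ is adjacent to both $x$ and $a_t$, a contradiction.
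\end{proof}

A head is \emph{neutral} if it belongs to $M'$.

\begin{claim}\label{facts}
Let $C'$ be a hop of $a=a_t$.
\begin{enumerate}
\item[(i)] $J^+\cap J^-=\{a\}$, and no $y\in Y\cap V(C)$ has $y^-,y^+\in N(a)$.
\item[(ii)] If $c_t^+\in M$, then $c_t^+$ is a neutral head of $(C',a)$ or of its reverse.
\item[(iii)] If $a$ is neutral, then $x\in M^+\setminus J^+$. Thus $x$ is a neutral head of the reverse of $(C',a)$.
\end{enumerate}
Suppose now that $C'$ has type (H1).
\begin{enumerate}
\item[(iv)] If $y\in M\cap S_t$ and $y^+\not\sim a$, then $y\in M^-\setminus J^-$.
\item[(v)] Let an arc $(l,j)$ cover both $p$ and $t$. If $a_p$ precedes $a_t$ on $a_l\F b_j$, then $x_l$ is adjacent to all of $M^-\setminus J^-$. Otherwise $x_{j+1}$ is.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) is Claim \ref{trivial} for $(C',a)$. The neighbors on $C'$ of a vertex $w\in N(a)$ lie in $\{w^-,w^+\}\cup M$. So (ii) follows from (i) and Claim \ref{G}, and (iii) holds because $N(a)\cap(A\cup B)=\emptyset$. Part (iv) follows from Claim \ref{G}, since $w^-\in M$ for $w\in N(a)\cap S_t$.

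For (v), consider in the respective cases the paths
\[
ax_t\R a_pc_t\F b_ja_l\F x_pxx_{j+1}\F x_l,\qquad
ax_t\R a_lb_j\R a_pc_t\F x_pxx_l\R x_{j+1}.
\]
We have $a\not\sim x_l,x_{j+1}$ by Lemma \ref{arc}. In the second case also $a\not\sim b_j$, since $x_{j+1}\notin J^-$. So the predecessors of $N(a)$ on the path form the set $J^-\setminus\{x\}$. The last vertex of the path therefore has $x$ as its only neighbor in $J^-$, and Lemma \ref{closure} applies.
\end{proof}

An \emph{ascent} is a vertex $y\in Y\cap V(C)$ together with labels $q$ of $y^-$ and $r$ of $y^+$ such that $q<r$.

\begin{claim}\label{mono}
Suppose that there is no ascent and that every head has degree at least $d$. Then every head has exactly one neighbor in each block. If there is an arc, then $a_t\sim b_{t-2}$ for all $t$.
\end{claim}

\begin{proof}
By \eqref{D} and Claim \ref{facts}(i), labels strictly decrease along each block. This gives the first statement. Given an arc $(l,j)$, the neighbor of $a_{l+1}$ in $T_{l-1}$ is not $x_l$, by Lemma \ref{arc}. Any vertex between it and $x_l$ is blank. By Claim \ref{blankend} there is no such vertex, so $(l+1,l-1)$ is an arc. Now repeat.
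\end{proof}

\begin{claim}\label{private}
If $c_t$ is private, then $c_t^+\in Y$.
\end{claim}

\begin{proof}
Suppose not. Let $t=0$, $a=a_0$ and $c=c_0$, so $d=m$ and $c^+\notin M$. By Claim \ref{evenaux} and \eqref{D}, no blank vertex comes after a neighbor of $a$ in the same block. Hence $a$ has exactly one neighbor $w_i$ in each block $T_i$, and $T_0$ has no blank vertex.

By Claim \ref{evenaux}, a hop of $a$ must have type (H2), say with $y^+\sim a_p$. If there were no ascent, Claim \ref{mono} would give $c^+\sim a_{-1}$, and Lemma \ref{basic}(v) would force $p=-1$. Then $a_{-1}$ would have two neighbors in $T_{-1}$, a contradiction. So there is an ascent $(y,q,r)$. By Claim \ref{evenaux}, $c,a_q,a_r,y$ occur in this order.

Suppose that $w_s\notin X$ for some $s\in\{1,\dots,m-1\}$, and take the last such $s$. Then $a\sim x_{s+2},\dots,x_{m-1},x_0$. If $w_s\ne b_s$, then $b_s$ has a label $l\in\{s+2,\dots,m-1\}$. The arc $(l,s)$ covers $0$, contrary to Lemma \ref{arc}. So $a\sim b_s$, and we have a longer cycle:
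\[
\begin{array}{ll}
xx_{s+1}\F ab_s\R y^+a_r\F yc\F x_rx&\text{if $y$ is on }c\F b_s,\\
xx_{s+1}\F y^-a_q\F b_sa\R yc\F x_qx&\text{if $b_s$ is on }a_q\F y,\\
xx_{s+1}\F x_rab_s\R cy\R a_ry^+\F x_0x&\text{if $b_s$ is on }c\F a_q.
\end{array}
\]

Thus $a\sim x_2,\dots,x_{m-1},x_0$. By Lemma \ref{arc} and \eqref{P}, no arc ends at $b_0$. So $b_0\sim a$, that is, $b_0=c$. For $1\le i\le m-1$ we have $y^-\not\sim b_i$. Otherwise, in the cycle $xx_1\F x_0x$, we could replace $y^-y$ and $b_ix_{i+1}$ by $y^-b_i$ and $ycax_{i+1}$. So $\{x,y^-,b_1,\dots,b_{m-1}\}$ is an independent set of size $m+1$. By \eqref{P} and Claim \ref{evenaux}, it contains no neighbor of $a$ or $c$, a contradiction.
\end{proof}

\begin{claim}\label{three}
If $|S_t|=3$, then $b_t\in M$ and $a_t\in M'$.
\end{claim}

\begin{proof}
Suppose that $b_t$ has a label $l$. By Claim \ref{private}, $a_t$ has a hop of type (H1), and $l<p<t$ by \eqref{D}. We have $b_t\in J^+$, and $b_t\in M^-$ by Claim \ref{G} and \eqref{P}. Claim \ref{facts}(v) gives $b_t\sim x_l$, contrary to \eqref{P}. The second statement is symmetric.
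\end{proof}

\subsection{Neutral heads}

\begin{claim}\label{n0}
If $a_t$ is neutral, then $c_t^+\in Y$.
\end{claim}

\begin{proof}
Let $a,c,f,g$ be $a_t$ and the next three vertices, and suppose that $f\notin M$. By Claim \ref{private}, the smallest label $p$ of $c$ is not $t$. Take the corresponding hop $C'$ of type (H1). The vertex $f$ has a label $q<p$. Since $a$ is neutral, $c\ne b_t$, and by Claim \ref{three}, $f\ne b_t$. So $g\in S_t$, and $g\not\sim a$ by \eqref{D}.

By Claim \ref{G}, the neighbors of $c$ in $J^+$ are $a,f$, and those in $J^-$ are $a,a_p$. As $x\in M^+\setminus J^+$, Lemma \ref{closure} gives:
\begin{enumerate}
\item[(a)] $c$ is adjacent to all of $M^+\setminus(J^+\cup\{x\})$;
\item[(b)] $c$ has at most one non-neighbor in $M^-\setminus J^-$;
\item[(c)] no vertex of $S_t$ has exactly one neighbor in $J^+$.
\end{enumerate}
We first prove that
\begin{equation}\label{five}
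g\in M\cap M',\quad\text{and $g^+$ is a private neighbor of $a$.}
\end{equation}
By (c) and Claim \ref{G}, $g^+$ has no label other than $t$. Suppose that $g\notin M$. Then $y=g^+$ is blank by \eqref{D}, and $c\not\sim y$ by Lemma \ref{basic}(iv). As $y\notin J^+$, (a) gives $y\notin M^+$. By (c) and Claim \ref{G}, $y^+\sim a$. So $\{f,g,y\}$ is a segment of $(C',a)$, contrary to Claim \ref{three}. Hence $g\in M$, and $g^+$ is a private neighbor of $a$.

If $g\notin M'$, then $g$ has two neighbors in $B$, since $g\not\sim a,x$. The vertex $c$ also has a neighbor in $B$. This contradicts Lemma \ref{basic}(iv) for the edge $g^+a$ in the reverse frame. So \eqref{five} holds.

Next we show that $b_{p-1}\in M^-$. Otherwise apply \eqref{five} to the neutral head $x$ of the reverse of $(C',a)$, which is followed by $x_p,b_{p-1},b_{p-1}^-$. We find that $b_{p-1}^-\in M^+$, and that its predecessor is adjacent to $x$ but not to $a$. So $b_{p-1}^-=a_{p-1}\in M^+\setminus J^+$. Then $c\sim a_{p-1}$ by (a), contrary to the choice of $p$. Thus $b_{p-1}\in M^-$. Also $b_{p-1}\notin J^-$, since $x\notin J^+$, and $c\not\sim b_{p-1}$ by Lemma \ref{basic}(iii).

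To contradict (b), we find another non-neighbor of $c$ in $M^-\setminus J^-$. Let $u$ be the successor of $g^+$. Since $g^+\notin B$, we have $u\in S_t\cap J^+$. So $u\notin J^-$ and $u^+\not\sim a$. Also $u\not\sim g$, by \eqref{P} for $(C',a)$.

Suppose that $u^+$ has a label $r$. By Claim \ref{G}, $u$ has no neighbor in $J^-\setminus\{a_p\}$. If $u\sim a_p$, then $r<p$, and $u\sim b_{p-1}$ by Lemma \ref{closure}. This contradicts Claim \ref{G}, applied to $b_{p-1}$ and the neighbor $u^+$ of $a_r$. So $u\in M^-$, and $u$ is the required vertex.

Suppose finally that $u^+\in Y$. Then $u^+$ is adjacent to $u$ and to the private vertex $g^+$. So $u^+\notin J^-$ by \eqref{P}, and $u^+\in M^-$ by Claim \ref{facts}(iv). Since $u\not\sim g$, the vertex $u$ has two labels. Lemma \ref{basic}(iv) gives $c\not\sim u^+$, so $u^+$ is the required vertex.
\end{proof}

\begin{claim}\label{n1}
Let $a_t$ be neutral, let $c_t\sim a_p$ with $p\ne t$, and take the corresponding hop of type (H1). Then $b_{p-1}\in M^-\setminus J^-$, no arc covers both $p$ and $t$, and $b_t\in M$.
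\end{claim}

\begin{proof}
The first statement is Claim \ref{n0} for the neutral head $x$. The second follows from it by Claim \ref{facts}(v) and Lemma \ref{arc}.

Suppose that $b_t\sim a_l$; then $l\ne t$. Each $w\in N(a_t)\cap S_t$ has a neighbor in $B$, so $w^-\not\sim b_t$ by \eqref{D} for the reverse frame. By Claim \ref{G}, $b_t$ thus has no neighbor in $J^-\setminus\{a_p\}$. Since $b_t\not\sim b_{p-1}$, Lemma \ref{closure} gives $b_t\in M^-$. So $a_l$ has a neighbor in $J^-$.

The arc $(l,t)$ does not cover $p$, so $a_l$ lies on $a_p\F x_t$. By \eqref{D}, $a_l\not\sim w^-$ for each neighbor $w$ of $a_t$ on $c_t^+\F x_p$. Hence $a_l\sim w^+$ for some neighbor $w$ of $a_t$ on $a_p\F x_t$. By \eqref{D}, $a_l$ lies on $w\F x_t$. Now $c_t\sim a_p$ contradicts Lemma \ref{basic}(iii).
\end{proof}

\begin{claim}\label{move}
Consider a hop of $a_t$ of type (H1) in which $c_p$ has a neighbor in $J^-\setminus\{a_p\}$. Suppose that some arc covers $t$ but not $p$, or that $c_t^+\notin M$. Then $a_t$ has a neighbor $w\notin X$ on $c_t^+\F x_p$ such that
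\[
C^*=a_pc_t\F w^-c_p\F a_tw\F a_p
\]
is a cycle. The frames $(C,x)$ and $(C^*,x)$ have the same sets $A,B,M,M'$.
\end{claim}

\begin{proof}
We have $c_p\not\sim x$ by Claim \ref{trivial}. Suppose that $c_p\sim a_t$, or that $c_p\sim w^+$ for a neighbor $w$ of $a_t$ on $c_p\F b_{t-1}$. Let $D$ be the cycle $c_p\F a_tc_p$ or $c_p\F wa_t\R w^+c_p$, respectively, and let $P$ be the path $D-x_ta_t$.

Suppose that an arc $(l,j)$ covers $t$ but not $p$. If $l\ne p$, then $D$ contains $x_la_l$, because $a_t\not\sim x_l$. The cycle $c_t\F a_pc_t$ contains $b_jx_{j+1}$. Replacing these two edges by $a_lb_j$ and $x_lxx_{j+1}$ gives a longer cycle. If $l=p$, then $xx_{j+1}\F a_pb_j\R c_ta_tPx_tx$ is longer. If instead $c_t^+$ has a label $q$, then $q<p$, and $xx_q\R c_t^+a_q\F a_pc_ta_tPx_tx$ is longer.

So $c_p\sim w^-$ for a neighbor $w$ of $a_t$ on $c_t^+\F x_p$, and $C^*$ is a cycle. By Claim \ref{trivial} for $(C^*,x)$, we have $w\notin X$. No edge at $X$ has been changed or reversed, which gives the last statement.
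\end{proof}

\begin{claim}\label{n2}
If $a_t$ is neutral, then $c_t$ is private.
\end{claim}

\begin{proof}
Choose a counterexample, over all frames, with $a_t\F b_j$ as short as possible, where $j=j(t)$. Put $a=a_t$, $c=c_t$ and $f=c^+$, and take a hop of type (H1) with $c\sim a_p$. By Claims \ref{n0} and \ref{n1}, $f,b_t\in Y$, so $j\ne t$. The $d+1$ vertices
\begin{equation}\label{list}
x,\ a,\ b_t,\dots,b_{j-1},\ a_{j+1},\dots,a_{t-1}
\end{equation}
belong to $M$. So $b_j$ is adjacent to one of them, necessarily to some $a_l$ with $l\in\{j+1,\dots,t-1\}$. The arc $(l,j)$ covers $t$, and hence does not cover $p$. Choose $l\ne p$ if possible.

The vertex $c_p$ has a neighbor in $J^-\setminus\{a_p\}$. Otherwise it would be adjacent to $b_{p-1}$ and $f$, which lie in $M^-\setminus J^-$. For $l=p$ this contradicts Lemma \ref{basic}(iii). For $l\ne p$ it gives the longer cycle $xx_l\R c_pf\F b_ja_l\F ca_p\R x_{j+1}x$. So Claim \ref{move} provides $w$ and $C^*$. In $(C^*,x)$ the neutral head $a$ is followed by $w$, and hence $w^+\in Y$ by Claim \ref{n0}.

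\medskip
\emph{Case 1: $w$ lies on $c\F b_j$.} On $C^*$ the path from $a$ to $b_j$ is shorter than on $C$. By minimality $w$ is private, so $w\sim f$. Consider the frame given by $x$ and the cycle
\[
a_pca\R c_pw^-\R fw\F a_p.
\]
Here $b_j$ still precedes $x_{j+1}$. If $l\ne p$, then $a_l$ precedes $x_l$, and $a_l\sim b_j$ contradicts Lemma \ref{basic}(i). If $l=p$, then $\{a_p,c,a\}$ is a segment, and $a_p\sim b_j$ contradicts Claim \ref{three}.

\medskip
\emph{Case 2: $w$ does not lie on $c\F b_j$.} By Claim \ref{G}, $w^+\not\sim b_j$, and $w^+$ is not in the list \eqref{list}. So $b_j$ has two neighbors in that list, and $l\ne p$. On $C^*$ the vertices $a_l,a,a_p,b_j$ occur in this order. The head $a_p$ is followed by $c\F b_t$, and $c\sim a$. Apply Claim \ref{facts}(iv) and (v) to the resulting hop of $a_p$ in $(C^*,x)$. We obtain
\begin{equation}\label{both}
y^+\sim a_p\quad\text{or}\quad y\sim x_l\qquad\text{for every }y\in Y\cap S_t.
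\end{equation}
By Lemma \ref{arc}, $x_l\not\sim b_t$. So $x_{t+1}\sim a_p$. By Claim \ref{facts}(i), $e=b_t^-$ is not adjacent to $a_p$; in particular, $e\ne c$.

In $(C^*,x)$ the arc $a_lb_j$ covers the indices of both $a$ and $a_p$. So $a_p\notin M'$ by Claim \ref{n1}. In the reverse of $(C^*,x)$, the head $b_t$ is neutral and its segment ends at $a_p$. By Claim \ref{n1} again, $e$ is private in that frame. Hence $e\sim a$, as $a\in M'\setminus(B\cup\{x\})$. Now $e^-\in Y$ by \eqref{D}, and $e^-\not\sim x_l$ by Lemma \ref{arc}. This contradicts \eqref{both}.
\end{proof}

\begin{claim}\label{n3}
No head is neutral.
\end{claim}

\begin{proof}
Suppose that $a=a_0$ is neutral. Then $c=c_0$ is private, $d=m$, and $f=c^+\in Y$. By Claims \ref{cover}(i) and \ref{trivial}, some arc covers $0$. Since $a\not\sim b_{-2}$, Claim \ref{mono} gives an ascent $(y,q,r)$. We compare indices in the block of $y$.

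Suppose that $r\le0$. Then $q<0$, so $y$ and $q$ give a hop $C'$ of type (H3), with $y\in J^+$. Since $y\notin J^-$, we have $y^+\not\sim a$, so $r<0$. Claim \ref{G} therefore applies to $y$ and the neighbors of $a$ not on $a\F y$. For a neighbor $w\ne y^-$ of $a$ on $c\F y^-$, an edge $yw^+$ would give the longer cycle
\[
xx_q\R y^+a_r\F aw\R cyw^+\F y^-a_q\F x_rx.
\]
Hence $y\in M^-$, so $y$ is a neutral head of $(C',a)$. By Claim \ref{n2}, $y^+$ is private in that frame, and so is adjacent to $x\in M^+\setminus J^+$. Thus $y\in B\cap M$ is a neutral head of the reverse of $(C,x)$. By Claim \ref{n2} again, $y^-\sim a$. But then $a_q\in J^-$, and $x_q$ has the two neighbors $x,a_q$ in $J^-$. This contradicts Claim \ref{n2} for the neutral head $x$.

So $r>0$, and $y$ and $r$ give a hop $C'$ of type (H2). Here $f$ is a neutral head of $(C',a)$. By Claim \ref{n2}, $f^+\sim x$, so $S_0=\{a,c,f\}$. As $a$ was arbitrary, every segment with a neutral head, in every frame, has three vertices.

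If $r\ne1$, it follows that $\{f,x_1,a_1\}$ is a segment of $(C',a)$. By Claim \ref{three}, $a_1$ is a neutral head of the reverse frame. Its successor $x_1$ there has the two neighbors $a_1,x$ in $J^-$, contrary to Claim \ref{n2}. Hence $r=1$ and $q\le0$.

If $q<0$, use the hop of type (H3) given by $y$ and $q$. In its reverse frame $f$ is a neutral head, and its successor $x_1$ is adjacent to the head $x$. If $q=0$, use the frame given by $x$ and the cycle $ay^-\R cy\F a$. This frame has the same set $A\cup B$ as $(C,x)$. So $f\in M\cap M'$ is a neutral head of it, and its successor $c$ is adjacent to the head $a$. Both cases contradict Claim \ref{n2}.
\end{proof}

\subsection{Completion of the proof}

By Claims \ref{facts}(ii), \ref{n3} and \ref{private}, in every frame and for every $t$,
\begin{equation}\label{end}
c_t^+\notin M\quad\text{and}\quad c_t\text{ is not private}.
\end{equation}

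\begin{claim}\label{two}
Every segment has exactly two vertices.
\end{claim}

\begin{proof}
Suppose that $|S_t|\ge3$. Let $a,c,f,g$ be $a_t$ and the next three vertices, and take a hop $C'$ of type (H1). As $f\notin M$, we have $g\not\sim a$. If $g\notin M$, then $f\in M^-$ by Claim \ref{G} and \eqref{P}, so $f$ is a neutral head of $(C',a)$. Hence $g\in M$. By \eqref{end} for $(C',a)$, the vertex $g$ has a neighbor in $J^+\setminus\{f\}$. So by Claim \ref{G}, $a$ is the only head adjacent to $g^+$. We have shown that, in any frame, if a segment has at least three vertices, then the fourth vertex after its head is adjacent to no other head.

By \eqref{end} for the reverse of $(C',a)$, Claim \ref{move} applies. On $C^*$ the head $a_p$ is followed by $c,f,g$, and then by $g^+$ or $c_p$. But $g^+$ is adjacent to $a$, and $c_p$ is adjacent to a head other than $a_p$ by \eqref{end}. This is a contradiction.
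\end{proof}

By Claim \ref{two}, $|V(C)|=3d$. Applying the same claim to the hops, we see that every head has degree $d$. There is no blank vertex on $C$, and by \eqref{end} each $b_t=c_t$ is the end of an arc. So Claim \ref{mono} gives $a_t\sim b_{t-2}$ for all $t$. By Lemma \ref{basic}(iii) with $u=b_{t-2}$, the vertex $c_t$ has no labels other than $t-1$ and $t$. However, $c_t=b_t$ has the label $t+2$. This is impossible because $d\ge4$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $W$ be a triangle with a pendant edge at each vertex. Let $F$ be the disjoint union of $W$ and $k-3$ complete graphs of arbitrary orders, and let $G$ be the join of $F$ and $K_{k-2}$. Then $G$ is $(k-2)$-connected. It is $(P_2\cup kP_1)$-free because $\alpha(G)=k$.

Every vertex cut contains $V(K_{k-2})$, and deleting $s$ vertices from $F$ leaves at most $k-2+s$ components. So $G$ is $1$-tough. A Hamiltonian cycle of $G$ would give a cover of $F$ by at most $k-2$ disjoint paths. This is impossible, since $F$ has $k-2$ components and $W$ has no Hamiltonian path.
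\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} A. Ainouche, An improvement of Fraisse's sufficient condition for hamiltonian graphs, J. Graph Theory 16 (1992) 529--543.

\bibitem{BJ} A. Bigalke, H.A. Jung, \"Uber Hamiltonsche Kreise und unabh\"angige Ecken in Graphen, Monatsh. Math. 88 (1979) 195--210.

\bibitem{Ch} V. Chv\'atal, Tough graphs and hamiltonian circuits, Discrete Math. 5 (1973) 215--228.

\bibitem{CE} V. Chv\'atal, P. Erd\H{o}s, A note on Hamiltonian circuits, Discrete Math. 2 (1972) 111--113.

\bibitem{HWS} Z. Hu, J. Wang, C. Shen, A Fan-type condition for cycles in $1$-tough and $k$-connected $(P_2\cup kP_1)$-free graphs, arXiv:2407.19149.

\bibitem{LD} H. Liu, Z. Du, Non-Hamiltonian $1$-tough, $3$-connected $(P_2\cup4P_1)$-free graphs, arXiv:2612.49729.

\bibitem{OS} K. Ota, M. Sanka, Some conditions for hamiltonian cycles in $1$-tough $(K_2\cup kK_1)$-free graphs, Discrete Math. 347 (2024); arXiv:2210.10408.

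\bibitem{Sa} M. Sanka, On hamiltonian cycles of $1$-tough $(P_2\cup kP_1)$-free graphs, Graphs Combin. 42 (2026) 82; arXiv:2605.19508.

\bibitem{SS} L. Shi, S. Shan, A note on hamiltonian cycles in $4$-tough $(P_2\cup kP_1)$-free graphs, Discrete Math. 345 (2022); arXiv:2202.06192.

\bibitem{Wo} D.R. Woodall, The binding number of a graph and its Anderson number, J. Combin. Theory Ser. B 15 (1973) 225--255.

\bibitem{XLZ} L. Xu, C. Li, B. Zhou, Hamiltonicity of $1$-tough $(P_2\cup kP_1)$-free graphs, Discrete Math. 347 (2024) 113755.

\bibitem{An} A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466.

\end{thebibliography}

\end{document}
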